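\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\U}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\CL}{\mathbb L}
\newcommand{\ess}{\mathbf s}
\newcommand{\vecd}{\mathbf d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fo}{\mathfrak o}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cl}{\mathrm{cl}}
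\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Open FJRW Mirror Symmetry via Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Kelly and Tessler proved that the period integrals of the disk potential
of the Landau--Ginzburg model $(\C^2,\mu_r\times\mu_s,x^r+y^s)$ generate its
closed genus zero FJRW invariants. We give a short proof of this theorem, with
all descendents and for every choice of canonical boundary conditions. Stokes'
theorem, applied to one hyperbolic angle, shows that the periods obey the same
recursion as the class $1/(1-\psi)$ on $\M_{0,n}$. The strata responsible for
wall-crossing enter through a divergence, which integrates to zero. The proof
uses neither the rank two open topological recursion relations nor a comparison
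of different canonical families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Witten's theory of $r$-spin curves \cite{Witten} was extended by Fan, Jarvis and
Ruan \cite{FJR} to an enumerative theory of Landau--Ginzburg models. Mirror
symmetry computes the resulting closed invariants from oscillatory integrals
\cite{HLSW}. For toric Fano manifolds, such formulas are simplest when the mirror
potential is a generating function of disks \cite{ChoOh,Gross,FOOO}. Building on
\cite{PST,BCT1,BCT2}, Gross, Kelly and Tessler \cite{GKT} defined disk counts for
the left-hand side of the mirror pair
\[
(x^r+y^s,\ \mu_r\times\mu_s)\longleftrightarrow(x^r+y^s,\ 1),
\]
and proved that the periods of their generating function are the closed
invariants.

The difficulty is that the disk counts depend on boundary conditions. The proof in
\cite{GKT} first constructs special transverse homotopies between boundary
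conditions and deduces that the periods are invariant. It then passes to boundary
conditions that factor along internal nodes and proves two open topological
recursion relations. Each uses a weighted family of non-canonical sections, the
weights solving a linear system that cancels the wall-crossing terms. Finally, the
difference of the two relations is solved using closed topological recursion and
Ramond vanishing.

The proof given here avoids these steps. Its main points are the following.
\begin{itemize}
\item We keep the given boundary conditions and replace zero counts by integrals
of Thom forms. No section has to be perturbed.
\item Stokes' theorem for the angle between two internal points gives a recursion
that moves internal points onto sphere bubbles. The unwanted boundary terms are
governed by a vector field $v$. Its divergence counts collisions of the two kinds
of boundary points, and the whole error is $\dv(e^Fv)$, where $F$ is the disk
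potential (Proposition~\ref{prop:div}).
\item We do not split off the bubbles, but carry them along as parameters. The
recursion is then the one satisfied by $1/(1-\psi)$ on $\M_{0,n}$. It ends at disks
with one internal special point, which are handled by the same proposition.
\end{itemize}

\subsection{The open $A$-model invariants}
Fix $r,s\ge2$ and a finite set $I$ of labels with twists $(a_j,b_j)$, where
$0\le a_j\le r-1$ and $0\le b_j\le s-1$. Fix a family $\ess$ of transverse
canonical multisections bounded by $I$, in the sense of \cite[\S3.2]{GKT}. The
conditions we use are recalled in \S\ref{subsec:canonical}. For $J\subseteq I$,
$\vecd\in\Z_{\ge0}^J$ and $B\subseteq J$, write
\[
\nu_{B;k_1,k_2}=\Big\langle\prod_{j\in B}\tau^{(a_j,b_j)}_{d_j}\,
\sigma_1^{k_1}\sigma_2^{k_2}\sigma_{12}\Big\rangle^{\ess,o}.
\]
This is the number of zeros of $\ess$ on the moduli space of disks with internal
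points $B$ and with $k_1$ $r$-points, $k_2$ $s$-points and one root on the
boundary. It is zero by definition unless the rank of the bundle equals the
dimension of the space. With variables $u_j$ satisfying $u_j^2=0$, and
$u_B=\prod_{j\in B}u_j$, put
\begin{equation}\label{eq:F}
F=\sum_{B\subseteq J}u_B\sum_{k_1,k_2}\nu_{B;k_1,k_2}\,x^{k_1}y^{k_2}.
\end{equation}
The term $B=\varnothing$ is $-x^r-y^s$ (Lemma~\ref{lem:initial}). Let $r(J)$ and
$s(J)$ be the least non-negative residues of $\sum_Ja_j$ modulo $r$ and of
$\sum_Jb_j$ modulo $s$, and set
\[
w_j=1-d_j-\frac{a_j}r-\frac{b_j}s,\qquad
d(J,\vecd)=\frac{r(J)}r+\frac{s(J)}s+\sum_{j\in J}w_j-2 .
\]

\subsection{The $B$-model}
Suppose that $\nu$ is \emph{symmetric}, that is, $\nu_{B;k_1,k_2}$ depends on $B$
only through the multiset $A=\{(a_j,b_j,d_j)\}_{j\in B}$. Take variables
$t_{\alpha,\beta,d}$ with $0\le\alpha\le r-2$, $0\le\beta\le s-2$, $d\ge0$, and write
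$t^A$ for the monomial attached to $A$. We set $t^A=0$ if $I$ has too few labels
to realize the twists of $A$. The mirror potential is
\[
W^{\nu,\mathrm{sym}}=\sum_{A}\sum_{k_1,k_2}(-1)^{|A|-1}\nu_{A;k_1,k_2}\,
\frac{t^A}{|\Aut A|}\,x^{k_1}y^{k_2}.
\]
It is integrated term by term over the good basis of cycles $\Xi_{a,b}$,
characterized by
\[
\int_{\Xi_{a,b}}x^{a'}y^{b'}e^{(x^r+y^s)/\hbar}dx\wedge dy=\delta_{a,a'}\delta_{b,b'},
\qquad 0\le a,a'\le r-2,\quad0\le b,b'\le s-2 .
\]

\subsection{The mirror theorem}
We write $r(A),s(A),d(A)$ for the quantities above, and
$\langle\cdots\rangle^{\mathrm{ext}}$ for the closed extended genus zero FJRW
invariants.

\begin{thm}[{Open mirror symmetry, \cite[Theorem 0.3]{GKT}}]\label{thm:mirror}
If $\nu$ is symmetric, then
\begin{multline*}
\int_{\Xi_{a,b}}e^{W^{\nu,\mathrm{sym}}/\hbar}dx\wedge dy
=\delta_{a,0}\delta_{b,0}+\sum_{d\ge0}t_{a,b,d}\,\hbar^{d-1}\\
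+\sum_{\substack{|A|\ge2,\ d(A)\ge0\\ r(A)=a,\ s(A)=b}}
(-1)^{|A|}(-\hbar)^{-d(A)-2}
\Big\langle\tau_{d(A)}^{(r-2-a,\,s-2-b)}\prod_{(\alpha,\beta,d)\in A}
\tau_d^{(\alpha,\beta)}\Big\rangle^{\mathrm{ext}}\frac{t^A}{|\Aut A|}.
\end{multline*}
In particular, modulo the $t_{\alpha,\beta,d}$ with $d>0$, the form $dx\wedge dy$ is
primitive and the $t_{a,b,0}$ are flat coordinates.
\end{thm}

We deduce this from a statement about one coefficient, which requires no symmetry
and allows the twists $r-1$ and $s-1$. Define
\[
\cP(g)=\frac{\iint_{\R_{\ge0}^2}g\,dx\,dy}
{\iint_{\R_{\ge0}^2}x^{r(J)}y^{s(J)}e^{-x^r-y^s}dx\,dy},\qquad
\cA(J,\vecd,\nu)=[u_J]\,\cP(e^F),
\]
where $[u_J]$ extracts the coefficient of $u_J$. Evaluating the integrals as Gamma
functions gives the polynomial in open invariants with the same name in \cite{GKT}.

\begin{thm}[{Open--closed correspondence, \cite[\S5.2]{GKT}}]\label{thm:oc}
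If $J=\{j\}$, then $\cA(J,\vecd,\nu)=(-1)^{d_j}$. If $|J|\ge2$, then
\[
\cA(J,\vecd,\nu)=\Big\langle\tau_{d(J,\vecd)}^{(r-2-r(J),\,s-2-s(J))}
\prod_{j\in J}\tau_{d_j}^{(a_j,b_j)}\Big\rangle^{\mathrm{ext}},
\]
where the right-hand side means $0$ if $d(J,\vecd)<0$.\footnote{The version in the
introduction of \cite{GKT} has an extra sign. The version stated here is the one
proved there and used in the mirror theorem.}
\end{thm}

The independence of the periods from $\ess$ is thus a consequence of the proof.

\subsection{Context and comparison to existing literature}
To our knowledge, the only earlier proof is that of \cite{GKT}; see also the survey
\cite{GKTsurvey}. From \cite{GKT} we take the definitions of the moduli spaces,
bundles, orientations and boundary conditions. Our other inputs, stated where they
are used, are the basic properties of the rank one Witten bundle \cite{BCT1} and the
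rank one primary counts with at most one internal point \cite{BCT2}. The original
proof uses these as well. The existence of canonical families and the
classification of their invariants by the wall-crossing group are separate theorems
of \cite{GKT}, which we neither use nor reprove.

Several of the ideas have a history. The angle form and its use with Stokes'
theorem are Kontsevich's \cite{Kontsevich}. Degenerating two internal points against
a boundary point is also how one proves that the Kodaira--Spencer map is
multiplicative \cite{FOOO}, and how one derives open WDVV equations \cite{ST}. The
link between moving the boundary base point of an angle form and the divergence
operator is familiar from cyclic formality \cite{FS,WC}. Trivializing a cotangent
line by a boundary point comes from \cite{PST}. The cancellation of exchange strata
and the passage from unrooted disks to vector fields are in \cite{GKT}. Our recursion
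is a version, with parameters, of the difference of the two recursions proved there.
What is new here is the divergence identity for these disk counts, and the induction
that keeps the bubbles as parameters.

\section{Moduli, bundles and orientation}

\subsection{Relevant disks}\label{subsec:disks}
We recall the setting of \cite[\S\S1--2]{GKT}. A stable graded disk $\Sigma$ carries
an $r$-spin bundle $S_1$ and an $s$-spin bundle $S_2$ on its double. The moduli
spaces are compact orbifolds with corners, whose coarse spaces are the usual moduli
spaces of stable disks. Boundary points are unlabeled. The fibre of the Witten bundle
$\cW_i$ consists of the real sections of $S_i^\vee$ tensored with the dualizing
sheaf. The grading specifies when such a section is \emph{positive} at a non-special
point of $\partial\Sigma$. We fix $J\ne\varnothing$ and $\vecd$, and put
\[
\cW=\cW_1\oplus\cW_2,\qquad E=\cW\oplus\bigoplus_j\CL_j^{\oplus d_j},
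\]
where $j$ runs over the internal points present and $\CL_j$ is the cotangent line.

A boundary special point is \emph{$r$-twisted} if it has twist $r-2$ and is
alternating for $S_1$. It is \emph{$r$-untwisted} if it has twist $0$ and is not
alternating. The same terms apply to $S_2$. A point has \emph{type} $\times$, $r$,
$s$ or $0$ if it is twisted for both structures, only the first, only the second, or
neither, and is otherwise untwisted. Marked points have type $\times$, $r$ or $s$.
We call a disk \emph{rooted} if exactly one has type $\times$, and \emph{unrooted}
if none does. A boundary node is \emph{positive} for a spin structure unless one of
its halves is twisted and the other untwisted for that structure. So the halves of a
non-positive node have types $\{r,s\}$ or $\{0,\times\}$.

Let $K_1$ and $K_2$ be the numbers of $r$-twisted and $s$-twisted special points on
a disk component. We only consider moduli spaces whose smooth disks have
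$K_1,K_2\ge1$, so boundaries never contract. A stable disk is \emph{relevant} if it
has no positive node and $K_1,K_2\ge1$ on every disk component. Smoothing a
non-positive node gives
\begin{equation}\label{eq:K}
K_i=K_i'+K_i''-1,
\end{equation}
so the relevant disks form an open subset of the moduli space. We denote any such
subset by $\U$.

The following facts are \cite[Propositions 2.5, 4.7 and (4.2), (4.3)]{BCT1}, applied
to each spin structure, together with \cite[\S3.5]{PST} for the lines $\CL_j$.
\begin{enumerate}
\item[(W1)] On a smooth disk $K_1-1\equiv\sum a_j\pmod r$, and
$\rank\cW_1=K_1-1-\frac2r(K_1-1-\sum a_j)$. The same holds for $\cW_2$.
\item[(W2)] At a boundary node of a relevant disk, $E$ is the direct sum of the
bundles of the two sides. It is unchanged by forgetting a half-node of type $0$.
\item[(W3)] At an internal node there is an exact sequence
$0\to\cW^\cl\to\cW\to\cW^\op\to0$, where the last map is restriction to the open
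side. The half-node has twist $(a,b)$ on the open side, with $0\le a\le r-1$ and
$0\le b\le s-1$, and twist $(r-2-a,s-2-b)$ on the closed side.
\end{enumerate}
By (W1), for rooted disks with $k_1$ $r$-points and $k_2$ $s$-points,
\begin{equation}\label{eq:vdim}
\dim\U-\rank E=2\Big(\frac{k_1}r+\frac{k_2}s+\sum w_j-1\Big).
\end{equation}
It also follows from (W1) that
\begin{equation}\label{eq:parity}
\dim\U-\rank E\ \text{ is odd if the number of points of type $\times$ is even.}
\end{equation}

A \emph{face} of $\U$ is the closure of a stratum with one boundary node. Its
\emph{base map} normalizes the node and forgets the half-node of type $0$, if there
is one. This is a proper map to a product $\U'\times\U''$. There are three kinds of
faces.
\begin{itemize}
\item On an \emph{$rs$-face} the node has types $\{r,s\}$, and the base map is finite.
\item On a \emph{fibred face} the node has types $\{0,\times\}$ and both sides remain
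stable. The base map has one-dimensional fibres.
\item On an \emph{exchange face} one side becomes unstable. By (W1) and relevance,
this side carries exactly an $r$-point, an $s$-point and the half-node of type $0$.
Its moduli space is taken to be a point, with $E=0$. Exchange faces come in
\emph{twin} pairs, which have the same base and differ by the order of the two points.
\end{itemize}
For a face of a rooted space, we call the side containing the root \emph{outer} and
the other side \emph{inner}, and we mark them by one and two primes respectively.

Given an internal point $z_1$, identify a smooth disk with the unit disk so that
$z_1=0$, and put $\vartheta_p=\arg(p)/2\pi$. The differences
$\vartheta_p-\vartheta_q\in\R/\Z$ are arguments of cross-ratios of
$z_1,\bar z_1,p,q$ on the double. For boundary points $p,q$ they therefore extend
smoothly to stable disks.

\subsection{Orientation}
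Differential forms may take values in the orientation line $\ori(E)$, which has the
parity of $\rank E$. All products obey the Koszul sign rule, and complex bundles have
their complex orientations. Thom forms are then even. We identify
$\ori(E')\otimes\ori(E'')$ with $\ori(E'\oplus E'')$ so that a product of Thom forms
is a Thom form. This is the convention under which zero counts are multiplicative
for products of relative orientations, as they are in \cite{BCT2,GKT}. We write a
relative orientation as an $\ori(E)$-valued top form, up to a positive factor.
Boundaries are oriented with the outward normal first.

Consider an $r$-spin disk with $K$ twisted boundary points. Buryak, Clader and
Tessler attach an orientation $\fo^p$ of its Witten bundle, of parity $K-1$, to the
anticlockwise order of these points starting at $p$. It has the following properties
\cite[Lemmas 5.6, 5.13, 5.14]{BCT1}.
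\begin{enumerate}
\item[(O1)] Replacing $p$ by the next point multiplies $\fo^p$ by $(-1)^{K-1}$.
\item[(O2)] Suppose a boundary node has an untwisted half $h_1$ and a twisted half
$h_2$, and let $p$ be the first marked point after $h_1$ on its side. Then
$\fo^p=\fo_1^p\,\fo_2^{h_2}$.
\item[(O3)] In (W3), $\fo^p$ is the product of the orientation $\fo^p$ of the open
side and the complex orientation of the closed side.
\end{enumerate}
If $p$ is the only twisted point and there are no internal points, the bundle is zero
and $\fo^p=1$. Property (O2) is trivially true when one side is of this kind.

A \emph{pointed disk} is a rooted disk with the root as base point, or an unrooted
disk with a chosen boundary marked point as base point. View it as the upper
half-plane with the base point at $\infty$. For an $r$-twisted point $p$, let
$x_1,\dots,x_{K_1-1}$ be the positions of the other $r$-twisted points, in
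anticlockwise order after $p$. Put
\[
\fa_p=dx_{K_1-1}\cdots dx_1\,\fo^p,\qquad
\fa=\begin{cases}\fa_\infty&\text{if the base point is $r$-twisted,}\\
dx_p\,\fa_p&\text{otherwise.}\end{cases}
\]
Each $\fa_p$ is even, and $dx_p\,\fa_p$ is independent of $p$ by (O1). Define $\fb_q$
and $\fb$ in the same way from the $s$-spin structure. At least one of $\fa,\fb$ is
even, so they commute. Let $\fc$ be the complex orientation of the positions of the
internal points. The moduli space is the quotient of the configuration space by the
maps $z\mapsto\lambda z+\gamma$. We define its relative orientation $o$ by
\begin{equation}\label{eq:o}
\fa\,\fb\,\fc=d\gamma\,d\lambda\;o .
\end{equation}

For rooted disks this is the orientation
$(-1)^N\tilde\fo\otimes\fo_r\otimes\fo_s$ used in \cite[\S2.5]{GKT} to define $\nu$.
Indeed, $\tilde\fo$ is positive for the disk with one internal point and a root, is
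complex in further internal points, and acquires the differential of a new last
boundary point on the left \cite[Proposition 3.12]{BCT1}. So
$d\gamma\,d\lambda\,\tilde\fo$ is $\fc$ times the differentials of the finite boundary
points in decreasing order. The number $N$ counts the pairs in which an $s$-point
precedes an $r$-point, so $(-1)^N$ moves the differentials of the $s$-points to the
left. Since $\fa$ is even, this gives \eqref{eq:o}.

\begin{lemma}\label{lem:faces}
The boundary orientations have the following properties.
\begin{enumerate}
\item On a pointed space, twin faces whose two colliding points do not include the
base point have opposite orientations.
\item On a rooted space, an $rs$-face has orientation $-o''o'$, the inner disk being
pointed at its half-node.
\item On a rooted space, a face whose outer half-node has type $0$ has orientation
$d\gamma''\,o'o''$, where $\gamma''$ is the position of that half-node.
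\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:o} extends across the wall where an $r$-point passes an $s$-point.
The twins are the two sides of this wall, which gives (1).

For (2) and (3), write $\fa=RXL\,\fo$. Here $R,X,L$ are the products of differentials
of the $r$-points to the right of, on, and to the left of the inner disk. Let $m,k,n$
be their lengths. The orientations $\fo$ and $\fo'$ start at the root.

Suppose the outer half-node is $r$-untwisted. Apply (O2), and use (O1) to move the
starting point $m$ steps forward on both the whole disk and the outer disk. This
gives $\fo=(-1)^{mk}\fo'\fo''$, and hence $\fa=\fa'\fa''$.

Suppose it is $r$-twisted. Apply (O2) with the inner disk first, and move the starting
point $n+1$ steps back on both the whole disk and the outer disk. This gives
$\fo=(-1)^{(n+1)(k-1)}\fo''\fo'$, where $\fo''$ starts at the leftmost inner point and
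has parity $k-1$. Since $\fa''=(-1)^{k-1}X\fo''$, we get $\fa=R\,\fa''L\,\fo'$. In
other words, $\fa$ is obtained from $\fa'$ by substituting $\fa''$ for $d\gamma''$.

The same two rules hold for $\fb$. Now use
$\fa''\fb''\fc''=d\gamma''d\lambda''o''$, where $\lambda''$ is the size of the inner
configuration. In case (2) $o''$ is odd, and we obtain $o=d\lambda''o''o'$. In case
(3) we obtain $o=-d\lambda''d\gamma''o'o''$. The outward direction is that of
$-\lambda''$, and the lemma follows.
\end{proof}

\section{Boundary conditions and intersection numbers}

\subsection{Canonical multisections}\label{subsec:canonical}
The multisections $\ess$ of $E$ are defined at all disks without positive nodes. The
following conditions are part of the definition of a canonical family
\cite[\S\S3.1--3.2]{GKT}.
\begin{enumerate}
\item[(C1)] Let $\Sigma$ have a node that is positive for $S_i$. On all disks near
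$\Sigma$, the $\cW_i$-component of every branch is positive on two boundary arcs. These
vary continuously, and on $\Sigma$ they pass through the node on its two sides.
\item[(C2)] Let $\Sigma$ have no positive node, but a disk component with $K_i=0$.
Then the $\cW_i$-component of every branch is positive at some boundary point of that
component.
\item[(C3)] On every face, $\ess$ is the pull-back of $\ess'\boxplus\ess''$ under the
base map.
\end{enumerate}

\begin{obs}\label{obs:compact}
Consider the disks at which the $\cW$-component of some branch vanishes identically on
$\partial\Sigma$. This is a closed condition, so by (C1) and (C2) these disks form a
compact subset of $\U$. In particular the zero locus of $\ess$ is a compact subset of
$\U$.
\end{obs}

\subsection{Clusters}
\begin{definition}
A \emph{cluster} $c$ is either a single label of $J$, or a subset $J_c\subseteq J$ with
$|J_c|\ge2$ together with a closed stratum $X_c$ of $\M_{0,J_c\cup\{0\}}$, possibly
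the whole space. For a single label, $X_c$ is a point. A \emph{forest} $C$ is a set of
clusters whose label sets partition $J$. For $A\subseteq C$ with $|A|\ge2$, the forest
$C/A$ is obtained by replacing the clusters in $A$ with a single cluster, whose
stratum is
\[
X_A=\M_{0,A\cup\{0\}}\times\prod_{c\in A}X_c .
\]
\end{definition}

Let $B\subseteq C$. Take a relevant disk with internal points $z_c$, $c\in B$. At each
$z_c$ attach a curve of $X_c$ by its point $0$, or just the label if $c$ is a single
label. The resulting disks form a closed stratum $\U_B$ in one of the spaces $\U$. It
is oriented by means of its complex normal bundle. Its faces are its intersections with
the faces of $\U$, and Lemma~\ref{lem:faces} applies to them. For
$\star\in\{\times,r,s\}$, let $\U^\star_{B;k_1,k_2}$ be the pointed space with a base
point of type $\star$ and with $k_1$ further $r$-points and $k_2$ further $s$-points.

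\emph{All integrals are taken over coarse spaces.} This does not affect $\nu$, since
smooth pointed graded disks have no automorphisms. For the closed theory it absorbs
the factor $rs$ in the definition of $\langle\cdots\rangle^{\mathrm{ext}}$, since the
generic automorphism group there is $\mu_r\times\mu_s$.

Every form that we integrate has degree at most $\rank E+2$. By (W1), the dimension of
a pointed space exceeds this once $K_1$ or $K_2$ is large. We therefore fix a large
bound on $K_1$ and $K_2$ and ignore all spaces beyond it. Finitely many spaces remain,
and by \eqref{eq:K} they include the sides of all their faces.

\subsection{Euler forms}
Thom forms are understood to have fibrewise compact support.

\begin{lemma}\label{lem:extend}
Let $E$ be a bundle on an orbifold with corners. Thom forms given over the faces and
agreeing on the corners extend to a Thom form of $E$. The same holds for unitary
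connections, and for splittings of an exact sequence of bundles.
\end{lemma}

\begin{proof}
Forms on the faces that agree on the corners extend to the whole space: locally by
inclusion--exclusion in the corner coordinates, and globally by a partition of unity.
This settles connections and splittings, which form affine spaces. Such collections of
forms also compute the cohomology of the boundary. Let $\Theta_0$ be any Thom form of
$E$. By the Thom isomorphism over the boundary, the prescribed form is
$\Theta_0+d\xi$ for a collection $\xi$ with fibrewise compact support. Extend $\xi$.
\end{proof}

By induction on $\dim\U$, choose Thom forms $\Theta$ of $E$ that are \emph{compatible}:
on each face, $\Theta$ is the pull-back of $\Theta'\wedge\Theta''$. The prescriptions
on two faces agree at their common corner, because by induction both equal the product
over the pieces obtained by normalizing both nodes. So Lemma~\ref{lem:extend} applies.

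Let $\ess^*\Theta$ be the weighted sum of the pull-backs of $\Theta$ by the local
branches of $\ess$. Replace all the $\Theta$ by their pull-backs under the fibrewise
dilation by $1/\epsilon$, which preserves compatibility. Inside a relatively compact
neighbourhood of the zero locus of $\ess$, the support of $\ess^*\Theta$ shrinks to
that locus as $\epsilon\to0$. For small $\epsilon$, let $\omega$ be $\ess^*\Theta$ on
this neighbourhood, extended by zero. We use this cut-off whenever we pull back a Thom
form. This happens finitely often, and we take $\epsilon$ small enough for all cases.

The forms $\omega$ are closed, even and compactly supported. By (C3) and properness of
the base maps, for small $\epsilon$ we have
\begin{equation}\label{eq:factor}
\omega=\omega'\wedge\omega''\quad\text{on every face.}
\end{equation}
Suppose $\U$ is rooted and $\dim\U=\rank E$. On each face, one factor of the base has
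dimension less than the rank of its bundle, so the transverse multisection $\ess$ has
no zero there. Thus $\omega$ vanishes near the boundary, and $\int_\U\omega$ is the
weighted number of zeros $\nu$ (see \cite{CMS}).

\begin{definition}
A \emph{system} on a forest $C$ is a collection of closed, even, compactly supported
$\ori(E)$-valued forms $\omega$, of degree at most $\rank E$, on the spaces $\U_B$ for
$B\subseteq C$. It must satisfy \eqref{eq:factor}, and for $B=\varnothing$ it must agree
with the forms just constructed. With $u_c^2=0$, we put
\[
f_B=\sum_{k_1,k_2}x^{k_1}y^{k_2}\int_{\U^\times_{B;k_1,k_2}}\omega,\qquad
F=\sum_{B\subseteq C}u_Bf_B,\qquad\cA(C,\omega)=[u_C]\,\cP(e^F).
\]
\end{definition}

The forms $\ess^*\Theta$ restrict to a system on every forest, for which we write
$\cA(C)$. If $C$ consists of the single labels of $J$, then $F$ is \eqref{eq:F} and
$\cA(C)=\cA(J,\vecd,\nu)$.

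\subsection{Initial values}
We use the following special cases of \cite[Theorems 1.2 and 3.17]{BCT2}. Canonical
multisections of the $r$-spin Witten bundle exist. Any of them gives
$\langle\sigma^{r+1}\rangle=-r!$ and $\langle\tau_0^a\sigma^{a+1}\rangle=a!$ for
$0\le a\le r-1$. Boundary points are labeled there, so the counts for one cyclic order
are $-1$ and $1$. These multisections satisfy (C1) and (C2), and (C1) is the only
requirement when every boundary node is positive. (Condition (C2) arises only for
$a=r-1$, a case not needed for Theorem~\ref{thm:mirror}.)

\begin{lemma}\label{lem:initial}
\begin{enumerate}
\item We have $f_\varnothing=-x^r-y^s$.
\item Let $\U$ be the rooted space with one internal point $z$, of twist $(a,b)$, and
with $(k_1,k_2)=(a,b)$. Let $\ess$ be a multisection of $\cW$ satisfying \textup{(C1)}
and \textup{(C2)}, and let $\Theta$ be a Thom form. If both agree on twin faces, then
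$\int_\U\ess^*\Theta=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (W1) and \eqref{eq:vdim}, only $(k_1,k_2)=(r,0)$ and $(0,s)$ contribute. In the
first case $\cW_2=0$, and the moduli space and its orientation are those of $r$-spin
disks with $r+1$ boundary points. Every node is positive for $S_1$: otherwise
\eqref{eq:K} and (W1) would give a side with $K_1=1$, which is unstable. So the count
is $-1$. The second case is symmetric.

(2) On a face, $K_1'+K_1''=a+2\le r+1$. The side without $z$ therefore has $K_1\le r$,
and hence $K_1=1$ by (W1). Likewise it has $K_2=1$, so the face is an exchange face.
Let $\Delta_1$ and $\Delta_2$ be the open simplices of smooth $r$-spin and $s$-spin
disks obtained by forgetting the other structure. Fixing $z$ and the root, we see that
$\U$ is $\Delta_1\times\Delta_2$ cut along the walls where an $r$-point meets an
$s$-point. The data $\ess$ and $\Theta$ descend, piecewise smoothly, to
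$\Delta_1\times\Delta_2$. So the integral is the Euler number of $\cW_1\boxplus\cW_2$
relative to $\ess$ at infinity, and by \eqref{eq:o} the orientation is the product one.

Let $\ess_1,\ess_2$ be canonical rank one multisections. Then $\ess_1\boxplus\ess_2$
has Euler number $1\cdot1$. It remains to show that the linear homotopy from $\ess$ to
$\ess_1\boxplus\ess_2$ has no zero near a disk $\Sigma\notin\U$.

Suppose $\Sigma$ has a node positive for $S_i$. Forgetting the other structure takes it
to a positive node. The arcs of (C1) for $\ess$ and for $\ess_i$ both pass through the
neck, so they overlap on all nearby disks. At a common point, the $\cW_i$-component of
the whole homotopy is positive.

Otherwise $\Sigma$ has a component with, say, $K_1=0$. By (W1) it contains $z$, we have
$a=r-1$, and its $\cW_1$ has rank one. The sections in question are then sections of a
line bundle of degree zero, so one that is positive somewhere on the boundary is
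positive everywhere on it. By (C2), the homotopy is again non-zero.
\end{proof}

\section{The $B$-model}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}, assuming Theorem~\ref{thm:oc}]
The constant term follows from Lemma~\ref{lem:initial}(1). Fix $A\ne\varnothing$ with
$t^A\ne0$, and choose $(J,\vecd)$ realizing $A$. Substitute
\[
t_{\alpha,\beta,d}\longmapsto-\sum_{j\in J:\ (a_j,b_j,d_j)=(\alpha,\beta,d)}u_j .
\]
This ring homomorphism sends $t^{A'}/|\Aut A'|$ to $(-1)^{|A'|}\sum u_B$, summed over
the $B\subseteq J$ realizing $A'$. So it sends $W^{\nu,\mathrm{sym}}$ to $-F$, and the
coefficient of $t^A/|\Aut A|$ in the period is
$(-1)^{|A|}[u_J]\int_{\Xi_{a,b}}e^{-F/\hbar}dx\wedge dy$.

Expand the exponential. By (W1), every monomial in the coefficient of $u_J$ has the
form $g=x^{r(J)+mr}y^{s(J)+ns}$. Integration by parts shows that
\[
\int_{\Xi_{a,b}}g\,e^{(x^r+y^s)/\hbar}dx\wedge dy
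=\delta_{r(J),a}\,\delta_{s(J),b}\,(-\hbar)^{m+n}\,\cP(g\,e^{-x^r-y^s}).
\]
If $g$ comes from a product of $h$ terms of $F-f_\varnothing$, it carries a further
factor $(-\hbar)^{-h}$. Summing \eqref{eq:vdim} over these terms gives
$m+n-h=-d(A)-2$. The coefficient is therefore
\[
\delta_{r(A),a}\,\delta_{s(A),b}\,(-1)^{|A|}(-\hbar)^{-d(A)-2}\,\cA(J,\vecd,\nu).
\]
Now apply Theorem~\ref{thm:oc}. For $A=\{(a,b,d)\}$ we have $d(A)=-d-1$, and the
coefficient is $\hbar^{d-1}$. Modulo the descendent variables the period is
$\delta_{a,0}\delta_{b,0}+t_{a,b,0}\hbar^{-1}+O(\hbar^{-2})$, which is the meaning of
the last assertion.
\end{proof}

\section{The recursion and mirror symmetry}

From now on $(a,b)=(r(J),s(J))$. If $|J|\ge2$, let $E^\cl$ be the closed descendent
Witten bundle with markings $J\cup\{0\}$, where the point $0$ has twist
$(r-2-a,s-2-b)$ and no descendent. Its Euler class is a rational cohomology class on
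$\M_{0,J\cup\{0\}}$. The next two results are proved in \S\ref{sec:proof}.

\begin{thm}\label{thm:rec}
Let $1$ and $2$ be distinct clusters of a forest $C$. Then
\[
\cA(C)=\sum_{\{1,2\}\subseteq A\subseteq C}\cA(C/A).
\]
\end{thm}

\begin{thm}\label{thm:one}
Let $C=\{c\}$. If $J=\{j\}$, then $\cA(C)=(-1)^{d_j}$. If $|J|\ge2$, then
$\cA(C)=\int_{X_c}e(E^\cl)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:oc}]
The case $|J|=1$ is contained in Theorem~\ref{thm:one}. For $|J|\ge2$, define
\[
\cB(\{c\})=\int_{X_c}e(E^\cl),\qquad
\cB(C)=\int_{X_C}\frac{e(E^\cl)}{1-\psi_0}\quad\text{if }|C|\ge2 .
\]
On $\M_{0,C\cup\{0\}}$, the class $\psi_0$ is the sum of the boundary divisors
separating $0$ from $1$ and $2$. Hence
\[
\psi_0\cap[X_C]=\sum_{\{1,2\}\subseteq A\subsetneq C}[X_{C/A}].
\]
Since $\frac1{1-\psi_0}=1+\frac{\psi_0}{1-\psi_0}$, the numbers $\cB(C)$ satisfy the
recursion of Theorem~\ref{thm:rec}, the summand $1$ giving the term $A=C$. By
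Theorem~\ref{thm:one} and induction on $|C|$, we get $\cA(C)=\cB(C)$ for every forest.

Take $C$ to consist of the single labels, so that $X_C=\M_{0,J\cup\{0\}}$. The complex
rank of $E^\cl$ is
$\frac1r(\sum a_j-a)+\frac1s(\sum b_j-b)+\sum d_j=\dim_\C X_C-d(J,\vecd)$. Thus
$\cB(C)$ is the closed invariant in the statement.
\end{proof}

\section{Proof of the recursion and the one-cluster formula}\label{sec:proof}

\subsection{The divergence identity}
Fix a system $\omega$ on a forest $C$, a subset $S\subseteq C$, a cluster $1\in S$ and a
constant $\kappa$. Angles are measured from $z_1$. Suppose that for disks with clusters
$B\supseteq S$ and a chosen boundary point $p$, of any type, we are given an odd,
integrable, compactly supported form $\eta_p$ of degree at most $\rank E+1$. Assume the
following.
\begin{enumerate}
\item[(H1)] On a face of a rooted space with all of $S$ on one side, $\eta_\times$ is
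the product of $\eta_p$ on that side and $\omega$ on the other. Here $p$ is the root if
that side is outer, and its half-node if it is inner. A half-node of type $0$ other
than $p$ is forgotten.
\item[(H2)] $\eta_q-\eta_p=\kappa\,d(\vartheta_p-\vartheta_q)\wedge\omega$.
\end{enumerate}
Let $\partial_S$ denote the union of the faces with all of $S$ on one side. Put
\[
G=\sum_{B\supseteq S}u_B\sum_{k_1,k_2}x^{k_1}y^{k_2}
\int_{\partial_S\U^\times_{B;k_1,k_2}}\eta_\times,
\qquad F_S=\sum_{B\supseteq S}u_Bf_B .
\]

\begin{prop}\label{prop:div}
We have $\cP(Ge^F)=\kappa\,\cP(F_Se^F)$.
\end{prop}

\begin{proof}
Define a polynomial vector field $v=v_1\partial_x+v_2\partial_y$ by
\[
v_1=\sum_{B\supseteq S}u_B\sum_{k_1,k_2}x^{k_1}y^{k_2}\int_{\U^s_{B;k_1,k_2}}\eta,
\qquad
v_2=\sum_{B\supseteq S}u_B\sum_{k_1,k_2}x^{k_1}y^{k_2}\int_{\U^r_{B;k_1,k_2}}\eta,
\]
where $\eta$ is taken at the base point. Relevant disks have $K_1,K_2\ge1$, so $x$
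divides $v_1$ and $y$ divides $v_2$. Thus $v$ is tangent to the boundary of the
quadrant, and $\cP(\dv(e^Fv))=0$. Since $\dv(e^Fv)=(v(F)+\dv v)e^F$, it suffices to show
that
\[
G=-v(F),\qquad\dv v=\kappa F_S .
\]

\textbf{Step 1: $G=-v(F)$.} Twin faces cancel, by (H1) and Lemma~\ref{lem:faces}(1).

On a fibred face, $\eta_\times$ is pulled back from the lower-dimensional base, unless
$S$ is inner and the inner half-node has type $0$. In that case the outer disk has two
points of type $\times$, so $\omega'$ has no component of top degree, by
\eqref{eq:parity}. Either way the integral vanishes.

On an $rs$-face the inner disk is unrooted. If $S$ is outer, the integral vanishes by
\eqref{eq:parity} applied to $\omega''$. If $S$ is inner, Lemma~\ref{lem:faces}(2) gives
$-\int\eta''\int\omega'$. Such a face is obtained by attaching a disk pointed at an
$s$-point to one of the $r$-points of a rooted disk, or the other way round. Summing
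over these choices gives $-v_1\partial_xF-v_2\partial_yF$.

\textbf{Step 2: $\dv v=\kappa F_S$.} Let $\mathcal V$ be the space of relevant unrooted
disks with clusters $B$, with $k_1+1$ $r$-points and $k_2+1$ $s$-points, and with a
chosen $r$-point $p$ and a chosen $s$-point $q$. It covers $\U^s_{B;k_1+1,k_2}$ with
degree $k_1+1$, and $\U^r_{B;k_1,k_2+1}$ with degree $k_2+1$. Let $o_q$ and $o_p$ be the
two pulled-back orientations.

Let $\theta\colon\mathcal V\to[0,1]$ be the lift of $\vartheta_p-\vartheta_q$ that
measures the anticlockwise arc from $q$ to $p$. In \eqref{eq:o}, fix $z_1$ and use
angles as the coordinates of boundary points. Seen from the base point $q$, the point
$p$ has coordinate $\theta$. Seen from $p$, the point $q$ has coordinate $1-\theta$. The
differentials of the remaining angles agree modulo $d\theta$. Suppressing complex
factors, we get
\begin{equation}\label{eq:opq}
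o_q=d\theta\,\fa_p\fb_q=-o_p .
\end{equation}
Orient $\mathcal V$ by $o_q$. By (H2) and Stokes' theorem, the coefficient of
$u_Bx^{k_1}y^{k_2}$ in $\dv v$ is
\[
\int_{\mathcal V}(\eta_q-\eta_p)=\kappa\int_{\mathcal V}d\theta\wedge\omega
=\kappa\int_{\partial\mathcal V}\theta\,\omega .
\]
On a fibred face, $\omega$ has no component of top degree. The same holds on an
$rs$-face by \eqref{eq:parity}, since both sides are unrooted. On twin faces whose
colliding pair is not $\{p,q\}$, the forms $\theta\omega$ agree. These faces cancel by
Lemma~\ref{lem:faces}(1), applied with one of $p,q$ that is not colliding as base point.

There remain the two faces on which $p$ and $q$ collide. On one of them $\theta=0$. The
other, where $\theta=1$, is a copy of $\U^\times_{B;k_1,k_2}$ with the node as root. By
\eqref{eq:opq} its orientation is $\fa_p\fb_q$, which is that of the rooted space. So
the coefficient is $\kappa\int_{\U^\times_{B;k_1,k_2}}\omega$, as required.
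\end{proof}

\subsection{Merging two clusters}
\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Take $S=\{1,2\}$ and
\[
\eta_p=d(\vartheta_{z_2}-\vartheta_p)\wedge\omega .
\]
Then (H1) holds by \eqref{eq:factor}, and (H2) holds with $\kappa=1$. With $p$ at
$\infty$, the angle $\vartheta_{z_2}-\vartheta_p$ is $\arg(\zeta)/2\pi$, where
$\zeta=(z_2-z_1)/(z_2-\bar z_1)$. This cross-ratio extends smoothly to stable disks,
with $|\zeta|\le1$. It vanishes exactly when a node separates $z_1,z_2$ from
$\bar z_1,p$. Such a node is internal, and $\zeta$ is locally a unit times the product of
the coarse gluing parameters of these nodes. Thus $\zeta$ vanishes simply along the
divisors $D_A\subset\U_B$, $S\subseteq A\subseteq B$, on which the points $z_c$ with
$c\in A$ lie on a sphere bubble. Note that $D_A=\U_{B/A}$.

The form $\eta_p$ is smooth on the real oriented blow-up along these divisors. The new
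boundary consists of circle bundles over the $D_A$. For the boundary orientation,
$d\arg(\zeta)/2\pi$ has fibre integral $-1$. Since $\eta_\times$ is closed, Stokes'
theorem gives
\begin{equation}\label{eq:stokes}
\sum_{S\subseteq A\subseteq B}\int_{\U^\times_{B/A;k_1,k_2}}\omega
=\int_{\partial\U^\times_{B;k_1,k_2}}\eta_\times .
\end{equation}

Consider a face that separates $z_1$ from $z_2$. If $z_1$ is inner, then $\zeta=1$ and
$\eta_\times=0$. If $z_1$ is outer, then $\eta_\times$ equals
$d(\vartheta_h-\vartheta_\times)\wedge\omega'\wedge\omega''$, where $h$ is the outer
half-node. When $h$ has type $r$ or $s$, the integral vanishes by \eqref{eq:parity}.
When $h$ has type $\times$, the face is fibred and the form is pulled back from its
base, so the integral again vanishes. When $h$ has type $0$, the fibres of the base
maps together let $h$ run once around the outer boundary. By Lemma~\ref{lem:faces}(3),
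these faces contribute $\int\omega'\int\omega''$.

Let $F_1$ be the sum of the terms $u_Bf_B$ with $B\cap S=\{1\}$, and define $F_2$
similarly. Summing \eqref{eq:stokes} gives
\[
\sum_{S\subseteq A\subseteq B\subseteq C}u_Bf_{B/A}=F_1F_2+G .
\]
Multiply by $e^F$ and apply $[u_C]\,\cP$. The coefficient $[u_C]e^F$ is
$e^{f_\varnothing}$ times the sum of $\prod f_B$ over all partitions of $C$ into blocks
$B$. So the left-hand side becomes $\sum_A\cA(C/A)$, where $B/A$ is the block containing
the merged cluster. By Proposition~\ref{prop:div}, the right-hand side becomes
$[u_C]\,\cP\big((F_1F_2+F_S)e^F\big)$. This is $\cA(C)$: the two terms account for the
partitions with $1$ and $2$ in different blocks and in the same block.
\end{proof}

\subsection{Disks with one cluster}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $S=C=\{c\}$. Every face lies in $\partial_S$, so by Stokes' theorem $G$ is the
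generating function of the integrals $\int d\eta_\times$.

Each $\U_{\{c\}}$ is, as a coarse space, the product of $X_c$ with a space $\U^\op$ of
disks having one internal point $z$, of twist $(a,b)$. There is an exact sequence
\[
0\to E^\cl\to E\to\cW^\op\to0 .
\]
For $|J|\ge2$ this is (W3), and it respects orientations by (O3). For $J=\{j\}$ we put
$E^\cl=\CL_j^{\oplus d_j}$ and $\cW^\op=\cW$. On the spaces $\U_\varnothing$ we put
$E^\cl=0$ and keep all data unchanged throughout.

\textbf{Step 1: separating the two bundles.} Using Lemma~\ref{lem:extend} and induction
on dimension, choose a splitting of this sequence and Thom forms $\Theta^\op$ of
$\cW^\op$, compatibly with the base maps. If $|J|\ge2$, let $\Theta^\cl$ be a Thom form
of $E^\cl$ pulled back from the closed moduli space. If $J=\{j\}$, choose compatible
connections $\nabla$ on $\CL_j$, unitary for the hyperbolic metric, and let $\Theta^\cl$
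be the product of $d_j$ copies of the associated Thom form. Let $e$ be the restriction
of $\Theta^\cl$ to the zero section. In the second case $e=\psi^{d_j}$, where $\psi$ is
the Chern form of $\nabla$.

In the same way, choose compatible Thom forms $\widetilde\Theta$ over
$[0,1]\times\U_{\{c\}}$, equal to $\Theta^\cl\wedge\Theta^\op$ at $t=0$ and to $\Theta$ at
$t=1$. Write $\ess=(\ess^\cl,\ess^\op)$, branch by branch. The zero locus of $\ess^\op$
is compact by Observation~\ref{obs:compact}. Hence
\[
\widetilde\omega=(t\,\ess^\cl,\ess^\op)^*\widetilde\Theta
\]
is closed and compactly supported, and satisfies \eqref{eq:factor}. It equals $\omega$
at $t=1$. At $t=0$ it equals $e\wedge\omega^\op$, where
$\omega^\op=(\ess^\op)^*\Theta^\op$.

Let $\eta_p$ be the fibre integral of $\widetilde\omega$ over $[0,1]$, for every $p$.
Then $d\eta_p=\omega-e\wedge\omega^\op$. Condition (H1) holds because the data on the
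side without the cluster are constant in $t$, and (H2) holds with $\kappa=0$.
Proposition~\ref{prop:div} gives
\[
\cA(C)=\cA(C,\,e\wedge\omega^\op).
\]
By (W1), the rooted spaces have $(k_1,k_2)=(a+mr,b+ns)$ with $m,n\ge0$, and
\begin{equation}\label{eq:mn}
\dim\U^\op-\rank\cW^\op=2(m+n).
\end{equation}

\textbf{Step 2: $|J|\ge2$.} The form $e$ is pulled back from $X_c$. By \eqref{eq:mn},
$\int e\wedge\omega^\op$ vanishes unless $\deg e=\dim_\R X_c+2(m+n)$. This forces
$m=n=0$, with $e$ of top degree on $X_c$. By Lemma~\ref{lem:initial}(2), $\omega^\op$
then has integral $1$ on each fibre $\U^\op$. So $f_{\{c\}}=x^ay^b\int_{X_c}e(E^\cl)$ for
this system, which proves the claim.

\textbf{Step 3: $J=\{j\}$.} The forms $\psi^k\wedge\omega^\op$ define a system for each
$0\le k\le d_j$. Put $\cA_k=\cA(C,\psi^k\wedge\omega^\op)$. By \eqref{eq:mn} and
Lemma~\ref{lem:initial}(2), we have $\cA_0=1$.

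For a boundary point $p$, let $\zeta_p$ be the unit disk coordinate with $\zeta_p(z)=0$
and $\zeta_p(p)=1$. On a nodal disk we use the component containing $z$, with $p$
replaced if necessary by the half-node leading to it. There are no sphere components,
so $\ell_p=d\zeta_p|_z$ is a smooth section of $\CL_j$ of constant length. Put
$\beta_p=\frac{i}{2\pi}\nabla\ell_p/\ell_p$. Since
$\ell_p=e^{-2\pi i(\vartheta_p-\vartheta_q)}\ell_q$, we have
\[
d\beta_p=\psi,\qquad\beta_p-\beta_q=d(\vartheta_p-\vartheta_q).
\]
For $k<d_j$, the forms $\eta_p=-\beta_p\wedge\psi^k\wedge\omega^\op$ therefore satisfy
(H1) and (H2) with $\kappa=1$, and $d\eta_p=-\psi^{k+1}\wedge\omega^\op$.
Proposition~\ref{prop:div} gives $-\cA_{k+1}=\cA_k$. Hence
$\cA(C)=\cA_{d_j}=(-1)^{d_j}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:oc} and~\ref{thm:mirror}.

\end{document}
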